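\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Surj}{\mathrm{Surj}(\N)}
\newcommand{\Inj}{\mathrm{Inj}(\N)}
\newcommand{\Sym}{\mathrm{Sym}(\N)}
\newcommand{\set}[2]{\{#1:#2\}}

\begin{document}

\title{Semigroup topologies on the monoid of surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the monoid $\Surj$ of all surjections of the natural numbers has a finest second countable semigroup topology, and hence has automatic continuity with respect to that topology. This settles a problem left open by Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne, and P\'eresse. The topology in question is not Polish. We show that $\Surj$ also has a finest Polish semigroup topology, and that a single homomorphism onto a two-element monoid is discontinuous for every Polish semigroup topology. Finally, we prove that there are exactly $2^{\aleph_0}$ Polish semigroup topologies on $\Surj$, and that its Zariski and Hausdorff--Markov topologies both equal the pointwise topology, whereas its Fr\'echet--Markov topology is strictly weaker.
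\end{abstract}

\section{Introduction}

A \emph{semigroup topology} on a semigroup is a topology for which the multiplication is jointly continuous. A semigroup with such a topology has \emph{automatic continuity} if all of its homomorphisms into second countable topological semigroups are continuous. Equivalently, the topology contains every second countable semigroup topology. Thus a semigroup has at most one second countable semigroup topology with automatic continuity, and when there is one, it is determined by the multiplication alone. We first describe what is known about the existence of such topologies, and about the related problem of finding the \emph{Polish} (separable and completely metrizable) semigroup topologies.

The basic example is the symmetric group $\Sym$. Gaughan~\cite{Gaughan} proved that the topology of pointwise convergence is its weakest Hausdorff group topology, and Kechris and Rosendal~\cite{KR} proved that this topology has automatic continuity. Mesyan, Mitchell, and P\'eresse~\cite{MMP} showed that on the monoid $\N^\N$ of all self-maps of $\N$ the pointwise topology is the weakest $T_1$ semigroup topology and the only Polish one. Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne, and P\'eresse~\cite{EJMMMP} then found second countable topologies with automatic continuity on $\N^\N$, on the monoids of partial maps, partial bijections, and binary relations on $\N$, and on the monoid $\Inj$ of injections.

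Later work has shown how varied the possibilities are. Many endomorphism monoids of homogeneous structures have a unique Polish semigroup topology~\cite{EJMPP}, as does the monoid of increasing self-maps of the rationals~\cite{PS}. The monoid of partial bijections of $\N$ has exactly $\aleph_0$ Polish semigroup topologies~\cite{BEMP}. The monoid of strictly increasing self-maps of $\N$ has $2^{\aleph_0}$ of them, and has no second countable semigroup topology with automatic continuity~\cite{BE}.

The monoid $\Surj$ of surjections is the one monoid of maps or relations on $\N$ in~\cite[Table 1]{EJMMMP} for which automatic continuity is left open. It is shown there that $\Surj$ has infinitely many Polish semigroup topologies. Their exact number is left undetermined, as are its Zariski, Hausdorff--Markov, and Fr\'echet--Markov topologies. As far as we know, these problems have remained open. One difference from $\Inj$ is that up to multiplication by permutations there are only countably many injections, but there are continuum many surjections.

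In Section~\ref{fibre-section} we define two semigroup topologies $\Q \subset \A$ on $\Surj$. In Theorem~\ref{zariski-thrm} we identify the Zariski and Hausdorff--Markov topologies with the pointwise topology. Example~\ref{t1-eg} shows that the Fr\'echet--Markov topology is strictly weaker; we do not determine it exactly. Our main result, Theorem~\ref{ac-thrm}, is that $\A$ is the finest second countable semigroup topology on $\Surj$, and so has automatic continuity. We then prove in Theorem~\ref{polish-thrm} that $\Q$ is the finest Polish semigroup topology. It follows that no Polish semigroup topology on $\Surj$ has automatic continuity, even for finite targets (Corollary~\ref{no-ac-cor}). In the last section we show that each of $\Surj$ and $\Inj$ has exactly $2^{\aleph_0}$ Polish semigroup topologies (Theorem~\ref{count-thrm} and Corollary~\ref{inj-cor}).

Two of our methods come from earlier work. We transfer information from $\Sym$ to the monoid by writing nearby elements as products in which only permutation factors vary. This device appears in~\cite[Proposition 3.3]{MMP}, and is developed in~\cite{EJMMMP} under the name ``property \textbf{X}''. The strategy of proving automatic continuity for a fine topology, and then using the properties of Polish spaces to pass to a coarser one, is that of Pinsker and Schindler~\cite{PS}. The main new difficulty is with surjections whose fibres are bounded in size. Every neighbourhood of such a map, unless the map is nearly injective, must be shown to contain maps with arbitrarily large bounds, and these are not reached by products of any fixed length.

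\section{Surjections and their fibres} \label{fibre-section}

We let $\N = \{0, 1, 2, \dots\}$, write functions to the right of their arguments, and compose from left to right. Throughout, $S = \Surj$ and $G = \Sym$, and $G_X$ is the pointwise stabiliser in $G$ of a finite set $X \subseteq \N$. The \emph{pointwise topology} $\P$ on $S$ is generated by the sets
$$[x,y] = \set{f \in S}{(x)f = y} \qquad (x,y \in \N).$$
It is a semigroup topology, and it is Polish because $S$ is a $G_\delta$ subset of $\N^\N$.

We shall use three standard facts. The preimage of a semigroup topology under a homomorphism is a semigroup topology. The topology generated by a family of semigroup topologies is a semigroup topology. Lastly, if countably many closed subsets of a Polish space are declared to be open, then the resulting topology is Polish~\cite[Lemmas 13.2 and 13.3]{Kechris}.

The \emph{fibre} of $f \in S$ over $y \in \N$ is the set $(y)f^{-1}$, and the \emph{defect} of $f$ is
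$$d(f) = \sum_{y \in \N} \big(|(y)f^{-1}| - 1\big) \in \N \cup \{\infty\}.$$
Since $d(f)$ is the supremum of $|X| - |(X)f|$ over all finite sets $X$, the set $\set{f \in S}{d(f) \leq n}$ is closed in $\P$ for each $n \in \N$. We partition $S$ into the following \emph{classes}:
\begin{align*}
D_n &= \set{f \in S}{d(f) = n} \qquad (n \in \N),\\
B &= \set{f \in S}{d(f) = \infty, \text{ and the fibre sizes of } f \text{ have a finite bound}},\\
U &= \set{f \in S}{\text{the fibres of } f \text{ are finite, but unbounded in size}},\\
I &= \set{f \in S}{f \text{ has an infinite fibre}}.
\end{align*}
Also let $D = \bigcup_{n \in \N} D_n$.

\begin{lem} \label{class-lem}
Let $f,g \in S$. Then $d(fg) = d(f) + d(g)$. Moreover, $fg$ belongs to the last of the sets $D$, $B$, $U$, $I$ that contains $f$ or $g$.
\end{lem}

\begin{proof}
For every $y \in \N$ we have
$$|(y)(fg)^{-1}| = \sum_{z \in (y)g^{-1}} |(z)f^{-1}|,$$
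and the formula for the defect follows on summing over $y$. The same identity shows that each fibre of $f$ or of $g$ is no larger than some fibre of $fg$. It also shows that if $f$ and $g$ both have finite fibres, or both have fibres of bounded finite size, then so does $fg$.
\end{proof}

For $y \in \N$ and a finite nonempty set $F \subseteq \N$, put
$$R(y,F) = \set{f \in S}{(y)f^{-1} = F}, \qquad I(y) = \set{f \in S}{(y)f^{-1} \text{ is infinite}}.$$
Let $\Q$ be the topology on $S$ generated by $\P$, the sets $R(y,F)$, $I(y)$, and $D_n$, and the set $B \cup U$. Let $\A$ be the topology generated by $\Q$ and the two sets $B$ and $U$. Conditions on fibres were already used to construct Polish topologies on $S$ in~\cite{EJMMMP}. Our concern is with the maximality of $\Q$ and $\A$.

\begin{prop} \label{top-prop}
Both $\Q$ and $\A$ are second countable semigroup topologies on $S$, and $\Q$ is Polish.
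\end{prop}

\begin{proof}
Both topologies have countable subbases. To check continuity, let $f,g \in S$, and consider a subbasic set containing $fg$. The sets $[x,y]$ are covered by the continuity of multiplication in $\P$. If $fg \in R(y,F)$, then $C = (y)g^{-1}$ is finite, as are the fibres of $f$ over the points of $C$, and
$$\Big(\bigcap_{z \in C} R(z, (z)f^{-1})\Big) \, R(y,C) \subseteq R(y,F).$$
If $fg \in I(y)$, then either $g \in I(y)$, or $f \in I(z)$ for some $z \in (y)g^{-1}$. We then use $S\, I(y) \subseteq I(y)$ or $I(z)\,[z,y] \subseteq I(y)$, respectively. The remaining subbasic sets are covered by Lemma~\ref{class-lem}, since $I = \bigcup_y I(y)$ is open.

We can obtain $\Q$ from $\P$ in three steps, each of which makes countably many closed sets open. First add the sets $R(y,F)$ and $\set{f}{d(f) \leq n}$, which makes each $D_n$ open. Next add the sets $I(y)$, whose complements are unions of sets $R(y,F)$. Finally add $B \cup U$, whose complement is $D \cup I$. Hence $\Q$ is Polish.
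\end{proof}

For $h \in S \setminus I$ and a finite set $Y \subseteq \N$, let
$$N_Y(h) = \set{f \in S}{(y)f^{-1} = (y)h^{-1} \text{ for all } y \in Y}.$$
This set is closed in $\P$. If $C$ is the class of $h$, then the sets $N_Y(h) \cap C$ form a neighbourhood base at $h$ in $\A$. The same holds in $\Q$, except that for $h \in B \cup U$ we must take $C = B \cup U$. Thus $\Q$ and $\A$ have the same neighbourhoods at each point of $D \cup I$. They are different topologies, because $N_Y(h)$ always meets both $B$ and $U$.

Two surjections between countably infinite sets have the same \emph{type} if, for each $k \in \{1, 2, \dots\} \cup \{\infty\}$, they have the same number of fibres of size $k$. Given $f \in S$ and a finite set $Y$, the \emph{$Y$-tail} of $f$ is its restriction
$$\N \setminus (Y)f^{-1} \to \N \setminus Y.$$

\begin{lem} \label{coset-lem}
Let $f, f' \in S$, and let $X$ and $Y$ be finite sets with $(X)f \subseteq Y$. Suppose that $f$ and $f'$ agree on $X$, that their fibres over each $y \in Y$ have the same size, and that their $Y$-tails have the same type. Then $f' \in G_X f G_Y$.
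\end{lem}

\begin{proof}
We can choose $\pi \in G_Y$ so that the fibres of $f\pi$ and $f'$ over each point of $\N$ have the same size. As $(X)f \subseteq Y$, the maps $f\pi$ and $f'$ agree on $X$, and so corresponding fibres meet $X$ in the same set. Hence some $\sigma \in G_X$ takes each fibre of $f'$ onto the corresponding fibre of $f\pi$. Then $f' = \sigma f \pi$.
\end{proof}

In particular, elements $f, f' \in S$ have the same type if and only if $GfG = Gf'G$.

\section{The pointwise topology}

The \emph{Zariski topology} of a monoid is generated by the sets $\set{s}{u(s) \neq v(s)}$, where $u$ and $v$ are words in one variable $s$ with coefficients in the monoid. The \emph{Hausdorff--Markov} and \emph{Fr\'echet--Markov} topologies are the intersections of all Hausdorff, respectively all $T_1$, semigroup topologies; see~\cite[Section 2]{EJMMMP}. Every Hausdorff semigroup topology contains the Zariski topology.

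For $\N^\N$, the basic pointwise open sets are recovered from the multiplication using maps of rank at most two~\cite[Theorem 3.1]{MMP}. There are no such maps in $S$, and we use instead three maps that each collapse two thirds of $\N$.

\begin{theorem} \label{zariski-thrm}
The Zariski and Hausdorff--Markov topologies of $S$ are both equal to $\P$. In particular, $\P$ is the weakest Hausdorff semigroup topology on $S$.
\end{theorem}

\begin{proof}
Since $\P$ is a Hausdorff semigroup topology, it is enough to prove that each set $[x,y]$ is Zariski open. For distinct $a, b \in \N$ and $g \in S$, let
$$Z(a,b,g) = \set{f \in S}{(a)fg \neq (b)fg}.$$
This is Zariski open, as it equals $\set{f \in S}{\tau fg \neq fg}$, where $\tau$ is the transposition of $a$ and $b$.

Let $h \in [x,y]$, and choose $x_1, x_2$ such that $y$, $(x_1)h$, $(x_2)h$ are distinct. Partition $\N \setminus \{y\}$ into infinite sets $A_1, A_2, A_3$. For each $i$ choose $g_i \in S$ whose only fibre with more than one point is $\N \setminus (A_i \cup \{y\})$. Put
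$$W = Z(x_1, x_2, 1) \cap \bigcap_{i=1}^{3} \bigcap_{j=1}^{2} Z(x, x_j, g_i).$$
Then $h \in W$, since $\{y\}$ is a fibre of every $g_i$.

Suppose that $f \in W$ and $(x)f \neq y$. As $(x_1)f \neq (x_2)f$, there is a $j$ with $(x_j)f \neq y$. Some $A_i$ contains neither $(x)f$ nor $(x_j)f$, and then $g_i$ identifies these two points, contrary to $f \in Z(x, x_j, g_i)$. So $h \in W \subseteq [x,y]$, as required.
\end{proof}

In contrast with the situation for $\N^\N$, we cannot replace ``Hausdorff'' by ``$T_1$'' here.

\begin{eg} \label{t1-eg}
For a finite set $C \subseteq S$, let $J_C$ consist of those $f \in S$ such that, for every $c \in C$, the map $f$ identifies two points that $c$ does not identify. Then $J_C$ is a nonempty right ideal disjoint from $C$, and $J_C \cap J_{C'} = J_{C \cup C'}$. Therefore the supersets of the sets $J_C$, together with $\emptyset$, form a $T_1$ topology in which any two nonempty open sets intersect.

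To see that this is a semigroup topology, let $f,g \in S$, and let $C \subseteq S$ be finite. The set $C' = \set{c' \in S}{fc' \in C}$ is finite, because $f$ is surjective. If $g' \in S$ and $fg' \notin J_C$, then some $c \in C$ is constant on the fibres of $fg'$, and so $c = fg'e$ for some $e \in S$. In that case $g'e \in C'$, and hence $g' \notin J_{C'}$. This shows that $fJ_{C'} \subseteq J_C$, and consequently
$$(\{f\} \cup J_C)(\{g\} \cup J_{C'}) \subseteq \{fg\} \cup J_C.$$
So the multiplication is continuous. It follows that the Fr\'echet--Markov topology of $S$ is not Hausdorff, and is strictly weaker than $\P$. \hfill \qedsymbol
\end{eg}

\section{Automatic continuity} \label{ac-section}

We begin with three factorisations. Let $U_0$ be the set of elements of $U$ with infinitely many fibres of each finite size. Let $B_0$ be the set of elements of $B$ with infinitely many fibres of size $1$ and infinitely many of size $2$. For $k \geq 2$, let $B^{(k)}$ be the set of elements of $B$ whose fibres all have size at most $k$. Finally, put $V = B_0 \cap B^{(2)}$.

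\begin{lem} \label{factor-lem}
The following hold.
\begin{enumerate}
\item[$(1)$] $U \subseteq U_0U_0$.
\item[$(2)$] $B \subseteq B_0^k$ for all $k \geq 2$.
\item[$(3)$] $B^{(k)} \subseteq V^k$ for all $k \geq 2$.
\end{enumerate}
\end{lem}

\begin{proof}
Any way of cutting the fibres of $h \in S$ into blocks gives a factorisation $h = fg$ in $S$, in which the fibres of $f$ are the blocks. The size of $(y)g^{-1}$ is then the number of blocks in $(y)h^{-1}$. Below, a fibre that is not mentioned forms a single block.

(1) Given $h \in U$, choose distinct fibres $F_{k,j}$ with $|F_{k,j}| > k$, for $k \geq 1$ and $j \in \N$. If $j$ is even, cut $F_{k,j}$ into $k$ blocks. If $j$ is odd, cut it into two blocks, one of which has size $k$. Then $f,g \in U_0$.

(2) Given $h \in B$, divide its fibres of size at least $2$ into three infinite families. Leave those in the first family uncut. Cut each fibre in the second family into a single point and its complement. Cut each fibre in the third family into at most two blocks, one of which has size $2$. Then $f,g \in B_0$. So $B \subseteq B_0B_0$, and the claim follows by induction, since $B_0 \subseteq B$.

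(3) Given $h \in B^{(k)}$, list its fibres of size at least $2$ as $F_0, F_1, \dots$. Starting with the partition of $\N$ into singletons, we carry out $k$ steps, numbered $0, \dots, k-1$. At step $i$ we merge two of the current blocks in $F_j$ if
$$i \equiv j + r \pmod k \quad \text{for some } 1 \leq r \leq |F_j| - 1,$$
and otherwise we leave the blocks in $F_j$ unchanged. Exactly $|F_j| - 1$ merges take place in $F_j$, so we finish with the partition into the fibres of $h$. This expresses $h$ as a product of $k$ surjections, each with fibres of size at most $2$. The factor for step $i$ has a fibre of size $2$ for every $j \equiv i-1 \pmod k$, and a fibre of size $1$ for every $j \equiv i \pmod k$. Hence all the factors lie in $V$.
\end{proof}

For the next four lemmas, fix a second countable semigroup topology $\T$ on $S$. No separation axiom is assumed. We shall use the theorem of Kechris and Rosendal~\cite[Section 6]{KR} that every homomorphism from $G$, with the pointwise topology, to a separable topological group is continuous. The passage from group topologies to semigroup topologies in part (1) below is as in~\cite{EJMMMP}.

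\begin{lem} \label{uniform-lem}
Let $h \in O \in \T$.
\begin{enumerate}
\item[$(1)$] There are $O' \in \T$ and a finite set $X$ such that $h \in O'$ and $G_X O' G_X \subseteq O$.
\item[$(2)$] Suppose that $h \notin I$. Then there are $O' \in \T$ containing $h$, and a finite set $Y_0$, with the following property. If $Y \supseteq Y_0$ is finite and $f' \in O' \cap N_Y(h)$, then $O$ contains every $f \in N_Y(h)$ whose $Y$-tail has the same type as that of $f'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The restriction of $\T$ to $G$, its image under inversion, and the pointwise topology together generate a second countable Hausdorff group topology on $G$. By the theorem just quoted, this is contained in the pointwise topology. So every neighbourhood of $1$ in $\T$ contains some $G_X$. Now use the continuity of the product of three elements at $(1,h,1)$.

(2) Take $O'$ and $X$ as in (1), and let $Y_0 = X \cup (X)h$. If $Y \supseteq Y_0$, then all members of $N_Y(h)$ agree with $h$ on $X$. Lemma~\ref{coset-lem} therefore gives $f \in G_X f' G_Y \subseteq G_X O' G_X \subseteq O$.
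\end{proof}

Call a set $C \subseteq S$ \emph{invariant} if $GCG = C$, and say that a tail \emph{lies in} $C$ if it has the same type as an element of $C$. The sets in Lemma~\ref{factor-lem} are invariant, and so is any product of invariant sets. We say that $h \in S \setminus I$ \emph{absorbs} an invariant set $C$ if for each $O \in \T$ containing $h$ there is a finite set $Y_0$ such that
$$\set{f \in N_Y(h)}{\text{the } Y\text{-tail of } f \text{ lies in } C} \subseteq O$$
for all finite $Y \supseteq Y_0$.

\begin{lem} \label{product-lem}
If $f \in S \setminus I$ absorbs $C$, and $g \in S \setminus I$ absorbs $C'$, then $fg$ absorbs $CC'$.
\end{lem}

\begin{proof}
Let $fg \in O \in \T$, and choose $O_1, O_2 \in \T$ with $f \in O_1$, $g \in O_2$, and $O_1O_2 \subseteq O$. Let $Z_1$ and $Y_2$ be the finite sets supplied by the definition of absorption for $O_1$ and $O_2$, respectively. Take any finite $Y \supseteq Y_2 \cup (Z_1)g$. Then $Z = (Y)g^{-1}$ is a finite set containing $Z_1$.

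Suppose that $h \in N_Y(fg)$ has $Y$-tail lying in $CC'$. We can write this tail as a composite of surjections
$$\N \setminus (Z)f^{-1} \xrightarrow{\ p\ } \N \setminus Z \xrightarrow{\ q\ } \N \setminus Y,$$
where $p$ has the type of an element of $C$, and $q$ that of an element of $C'$. Extend $p$ to $f' \in S$ by letting it agree with $f$ on $(Z)f^{-1}$, and extend $q$ to $g' \in S$ by letting it agree with $g$ on $Z$. Then $f' \in N_Z(f)$ and $g' \in N_Y(g)$, so $f' \in O_1$ and $g' \in O_2$. Hence $h = f'g' \in O$.
\end{proof}

\begin{lem} \label{absorb-lem}
Every element of $U$ absorbs $U$, and every element of $B$ absorbs $B$.
\end{lem}

\begin{proof}
All elements of $U_0$ have one and the same type, which is also the type of each of their tails. The same is true of $V$. So Lemma~\ref{uniform-lem}(2), with $f' = h$, shows that the elements of $U_0$ absorb $U_0$, and that the elements of $V$ absorb $V$. By Lemma~\ref{product-lem}, the elements of $U_0U_0$ absorb $U_0U_0$, and the first claim follows from Lemma~\ref{factor-lem}(1).

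Now let $v \in V$. For each $k \geq 2$ we have $v \in B^{(k)} \subseteq V^k$, by Lemma~\ref{factor-lem}(3). Hence $v$ absorbs $V^k$, and in particular absorbs $B^{(k)}$. The finite sets witnessing this depend on $k$. We remove that dependence by showing that $v$ absorbs $B_0$.

Let $v \in O \in \T$, take $O'$ and $Y_0$ as in Lemma~\ref{uniform-lem}(2), and let $Y \supseteq Y_0$ be finite. Suppose that the $Y$-tail $t$ of $f \in N_Y(v)$ lies in $B_0$. Then $t$ lies in $B^{(k)}$ for some $k$. Since $v$ absorbs $B^{(k)}$, there are a finite set $Y' \supseteq Y$ and an element $f' \in O' \cap N_{Y'}(v)$ whose $Y'$-tail has the same type as $t$. The $Y$-tail of $f'$ has finitely many additional fibres, namely those of $v$ over $Y' \setminus Y$. These have size $1$ or $2$, and $t$ already has infinitely many fibres of both sizes. Therefore the $Y$-tail of $f'$ also has the same type as $t$, and so $f \in O$. Thus $v$ absorbs $B_0$.

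Finally, any $h \in B$ belongs to $V^k$ for some $k \geq 2$. By Lemma~\ref{product-lem}, $h$ absorbs $B_0^k$, which contains $B$ by Lemma~\ref{factor-lem}(2).
\end{proof}

Elements of $I$ are easier to treat, because any unwanted fibres can be placed inside an infinite one.

\begin{lem} \label{infinite-lem}
If $h \in I$ and $h \in O \in \T$, then $O$ is a neighbourhood of $h$ in $\Q$.
\end{lem}

\begin{proof}
Let $F = (y_0)h^{-1}$ be an infinite fibre. Cut $F$ into blocks so that there are infinitely many blocks of each size $1, 2, \dots, \infty$, and leave the other fibres uncut. This gives a factorisation $h = fg$, where $C = (y_0)g^{-1}$ is infinite and $g$ maps $\N \setminus C$ bijectively onto $\N \setminus \{y_0\}$. Applying Lemma~\ref{uniform-lem}(1) to the open set $\set{s \in S}{sg \in O}$, we find a finite set $Z_0$ such that
$$G_{Z_0} f G_{Z_0}\, g \subseteq O.$$
Let $Z = Z_0 \cup (Z_0)f$, let $X$ be the union of $Z_0$ with all the finite fibres of $f$ over points of $Z$, and let $Y = (Z)g \cup \{y_0\}$. These sets are finite, and $(X)f \subseteq Z$. Let $W$ be the set of all $h' \in S$ that agree with $h$ on $X$ and satisfy $|(y)h'^{-1}| = |(y)h^{-1}|$ for all $y \in Y$. Then $h \in W \in \Q$, and we claim that $W \subseteq O$.

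Let $h' \in W$. The set $F' = (y_0)h'^{-1}$ is infinite, and $F' \cap X = F \cap X$. We define $f' \in S$ with $f'g = h'$. For $x \notin F'$, let $(x)f'$ be the unique preimage of $(x)h'$ under $g$. On $F' \cap X$, let $f'$ agree with $f$. For each $z \in Z \cap C$ over which $f$ has an infinite fibre, map infinitely many further points of $F'$ to $z$, leaving infinitely many points of $F'$ unused. Map the unused points onto $C \setminus Z$, with infinitely many fibres of each size $1, 2, \dots, \infty$.

The maps $f$ and $f'$ agree on $X$. Their fibres over $z \in Z$ have the same size: for $z \in C$ this holds by construction, and for $z \notin C$ these are the fibres of $h$ and $h'$ over $(z)g \in Y$. Both $Z$-tails have infinitely many fibres of every size, and so they have the same type. By Lemma~\ref{coset-lem}, $f' \in G_X f G_Z \subseteq G_{Z_0} f G_{Z_0}$, and hence $h' = f'g \in O$.
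\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{ac-thrm}
The topology $\A$ is the finest second countable semigroup topology on $\Surj$. Consequently, every homomorphism from $(\Surj, \A)$ to a second countable topological semigroup is continuous.
\end{theorem}

\begin{proof}
By Proposition~\ref{top-prop}, $\A$ is a second countable semigroup topology. Let $\T$ be any other, and let $h \in O \in \T$. We must show that $O$ is a neighbourhood of $h$ in $\A$. For $h \in I$ this follows from Lemma~\ref{infinite-lem}.

Suppose that $h \in D_n$. Take $Y_0$ as in Lemma~\ref{uniform-lem}(2), and let $Y \supseteq Y_0$ be a finite set containing every point over which the fibre of $h$ is not a singleton. Every member of $N_Y(h) \cap D_n$, including $h$, has a bijective $Y$-tail. Hence $N_Y(h) \cap D_n \subseteq O$.

Suppose that $h \in C$, where $C$ is $B$ or $U$. The $Y$-tail of each element of $C$ lies in $C$, and so Lemma~\ref{absorb-lem} gives a finite set $Y$ with $N_Y(h) \cap C \subseteq O$. This proves that $\T \subseteq \A$.

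For the last assertion, let $\T$ be the preimage of the topology of the target under the given homomorphism.
\end{proof}

The generators of $\A$ are all Borel in $\P$, which gives the following consequence for the usual topology.

\begin{cor}
Every homomorphism from $(\Surj, \P)$ to a second countable topological semigroup is Borel measurable.
\end{cor}

\section{Polish topologies}

We next show that a Polish semigroup topology cannot separate $B$ from $U$. The following lemma is the only place where completeness is needed.

\begin{lem} \label{complete-lem}
Let $\T$ be a Polish semigroup topology on $S$, let $b \in B$, and let $Y$ be a finite set. Then $b$ belongs to the closure of $N_Y(b) \cap U$ in $\T$.
\end{lem}

\begin{proof}
By Theorems~\ref{zariski-thrm} and~\ref{ac-thrm}, we have $\P \subseteq \T \subseteq \A$. Fix a complete metric inducing $\T$, and let $b \in O \in \T$. Starting from $b_0 = b$, $O_0 = O$, and $Y_0 = Y$, we construct sets $O_k \in \T$, elements $b_k \in O_k \cap B$, and finite sets $Y_k$.

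Suppose that $O_k$, $b_k$, and $Y_k$ are given. Since $O_k \in \A$, there is a finite set $Y' \supseteq Y_k$ with $N_{Y'}(b_k) \cap B \subseteq O_k$. Choose $b_{k+1} \in N_{Y'}(b_k) \cap B$ having a fibre of size greater than $k$, say over $y_k$. Let $Y_{k+1} = Y' \cup \{y_k, k\}$, and let $O_{k+1}$ be an open neighbourhood of $b_{k+1}$ of diameter less than $2^{-k}$ whose closure is contained in $O_k$.

The sequence $(b_k)$ is Cauchy, and its limit $u$ belongs to $O$. For $j \geq k$ we have $b_j \in N_{Y_k}(b_k)$. This set is closed in $\P$, and hence in $\T$, so $u \in N_{Y_k}(b_k)$ for every $k$. Since $\bigcup_k Y_k = \N$, all fibres of $u$ are finite. Its fibre over $y_k$ has size greater than $k$. Therefore $u \in O \cap N_Y(b) \cap U$.
\end{proof}

\begin{theorem} \label{polish-thrm}
The topology $\Q$ is the finest Polish semigroup topology on $\Surj$.
\end{theorem}

\begin{proof}
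By Proposition~\ref{top-prop}, $\Q$ is a Polish semigroup topology. Let $\T$ be any other, and let $h \in O \in \T$. We know that $\T \subseteq \A$, and that $\A$ and $\Q$ have the same neighbourhoods at the points of $D \cup I$. So we may assume that $h \in B \cup U$, and we must find a finite set $Y$ with $N_Y(h) \cap (B \cup U) \subseteq O$.

First suppose that $h \in U$. Choose $O' \in \T$ containing $h$ whose closure in $\T$ is contained in $O$, and choose $Y$ with $N_Y(h) \cap U \subseteq O'$. If $b \in N_Y(h) \cap B$, then $N_Y(b) = N_Y(h)$, and Lemma~\ref{complete-lem} places $b$ in the closure of $O'$. Hence $Y$ is as required.

To deal with $B$, we show that every $b \in B$ absorbs $U_0$ with respect to $\T$. Let $b \in W \in \T$, and apply Lemma~\ref{uniform-lem}(2) to $b$ and $W$, obtaining an open set $W'$ and a finite set $Y_0$. Let $Y \supseteq Y_0$ be finite. By Lemma~\ref{complete-lem} there is some $u \in W' \cap N_Y(b) \cap U$. As $W' \in \A$, we have $N_{Y'}(u) \cap U \subseteq W'$ for some finite $Y' \supseteq Y$. Choose $f' \in N_{Y'}(u)$ whose $Y'$-tail lies in $U_0$. Then $f' \in W' \cap N_Y(b)$, and the $Y$-tail of $f'$ also lies in $U_0$. Since the elements of $U_0$ all have the same type, $W$ contains every member of $N_Y(b)$ whose $Y$-tail lies in $U_0$. Thus $b$ absorbs $U_0$.

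Now suppose that $h \in B$. By Lemma~\ref{factor-lem}(2), $h$ is a product of two elements of $B$, and so it absorbs $U_0U_0 \supseteq U$, by Lemmas~\ref{product-lem} and~\ref{factor-lem}(1). It also absorbs $B$, by Lemma~\ref{absorb-lem}. Therefore $N_Y(h) \cap (B \cup U) \subseteq O$ for all sufficiently large finite sets $Y$.
\end{proof}

\begin{cor} \label{no-ac-cor}
There is a homomorphism from $\Surj$ onto the discrete multiplicative monoid $\{0,1\}$ that is discontinuous for every Polish semigroup topology on $\Surj$. In particular, no Polish semigroup topology on $\Surj$ has automatic continuity, and $\A$ is not Polish.
\end{cor}

\begin{proof}
Let $\chi$ take the value $1$ on $D \cup B$ and the value $0$ on $U \cup I$. This is a homomorphism, by Lemma~\ref{class-lem}. Every neighbourhood in $\Q$ of a point of $B$ meets $U$, so $\chi$ is discontinuous for $\Q$, and hence for every Polish semigroup topology, by Theorem~\ref{polish-thrm}. On the other hand, $\chi$ is continuous for $\A$.
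\end{proof}

This homomorphism accounts for the whole difference between the two topologies, since $\A$ is the least topology containing $\Q$ for which $\chi$ is continuous.

\section{Topologies obtained from the defect}

Every Polish semigroup topology on $S$ lies between $\P$ and $\Q$. We now count these topologies, by pulling back topologies on the additive monoid $\N \cup \{\infty\}$ along the defect.

Given an infinite set $M \subseteq \N$ and $j \in \N$, let
$$K_j(M) = \{\infty\} \cup \set{n \in \N}{2^{i^2 + j} \leq n < 2^{(i+1)^2 - j} \text{ for some } i \in M}.$$
These sets decrease as $j$ increases. Let $\mathcal{K}_M$ be the topology on $\N \cup \{\infty\}$ in which the points of $\N$ are isolated and the sets $K_j(M)$ form a neighbourhood base at $\infty$.

\begin{lem} \label{filter-lem}
Let $L, M \subseteq \N$ be infinite, and let $m_i = 2^{i^2 + i}$ for $i \in \N$.
\begin{enumerate}
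\item[$(1)$] Addition is continuous with respect to $\mathcal{K}_M$.
\item[$(2)$] The sequence $(m_i)_{i \in L}$ converges to $\infty$ in $\mathcal{K}_M$ if and only if $L \setminus M$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $m \in K_{j+1}(M)$ is finite, then every integer between $m$ and $2m$ belongs to $K_j(M)$. Hence $K_{j+1}(M) + K_{j+1}(M) \subseteq K_j(M)$, which gives continuity at $(\infty, \infty)$. If $n \in \N$, and $l > j$ satisfies $2^l \geq n$, then every member of $K_l(M)$ is at least $n$. So $K_l(M) + n \subseteq K_j(M)$, which gives continuity at $(\infty, n)$ and $(n, \infty)$. The remaining points are isolated.

(2) We have $m_i \in K_j(M)$ if and only if $i \in M$ and $i \geq j$.
\end{proof}

\begin{theorem} \label{count-thrm}
There are exactly $2^{\aleph_0}$ Polish semigroup topologies on $\Surj$.
\end{theorem}

\begin{proof}
The second countable topology $\A$ has at most $2^{\aleph_0}$ open sets, and each Polish semigroup topology is generated by countably many of them. This gives the upper bound.

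For an infinite set $M \subseteq \N$, let $\T_M$ be generated by $\P$ and the preimage of $\mathcal{K}_M$ under $d$. By Lemmas~\ref{class-lem} and~\ref{filter-lem}(1), this is a semigroup topology. It is obtained from $\P$ in two steps. We first add the closed sets $\set{f}{d(f) \leq n}$, which makes each $D_n$ open. We then add the sets $\set{f}{d(f) \in K_j(M)}$, which have become closed. Hence $\T_M$ is Polish.

Define $h, f_n \in S$ by
$$(x)h = \lfloor x/2 \rfloor, \qquad (x)f_n = \begin{cases} \lfloor x/2 \rfloor & \text{if } x < 2n, \\ x - n & \text{if } x \geq 2n. \end{cases}$$
Then $d(h) = \infty$, $d(f_n) = n$, and $f_n \to h$ in $\P$. By Lemma~\ref{filter-lem}(2), the sequence $(f_{m_i})_{i \in L}$ converges to $h$ in $\T_M$ if and only if $L \setminus M$ is finite. So $\T_L \neq \T_M$ whenever $L$ and $M$ have infinite symmetric difference, and this yields $2^{\aleph_0}$ distinct topologies.
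\end{proof}

The same construction determines the corresponding number for $\Inj$, for which~\cite{EJMMMP} gives the lower bound $\aleph_0$.

\begin{cor} \label{inj-cor}
There are exactly $2^{\aleph_0}$ Polish semigroup topologies on $\Inj$.
\end{cor}

\begin{proof}
It is proved in~\cite{EJMMMP} that $\Inj$ has a second countable semigroup topology with automatic continuity, and the upper bound follows as before.

For the lower bound, let $\P'$ be generated by the pointwise topology on $\Inj$ and the pointwise closed sets $W_y = \set{f}{y \notin (\N)f}$. As $\Inj$ is closed in $\N^\N$, this topology is Polish. It is a semigroup topology, since $fg \in W_y$ if and only if either $g \in W_y$, or $(z)g = y$ and $f \in W_z$ for some $z$. The function $c(f) = |\N \setminus (\N)f|$ is a homomorphism to $\N \cup \{\infty\}$, and each set $\set{f}{c(f) \leq n}$ is closed in $\P'$.

Let $(x)h = 2x$, and let $(x)f_n = 2x$ for $x < n$ and $(x)f_n = x + n$ for $x \geq n$. Then $c(h) = \infty$, $c(f_n) = n$, and $f_n \to h$ in $\P'$. The proof of Theorem~\ref{count-thrm} now applies, with $\P'$ and $c$ in place of $\P$ and $d$.
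\end{proof}

Example~\ref{t1-eg} gives only an upper bound for the Fr\'echet--Markov topology of $S$. A lower bound comes from the solution sets of equations $w(f) = c$, where $w$ is a word in one variable with coefficients in $S$ and $c \in S$, since these sets are closed in every $T_1$ semigroup topology. This suggests the following question.

\begin{question}
Do the complements of these solution sets generate the Fr\'echet--Markov topology of $\Surj$?
\end{question}

\end{document}
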